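\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Inequivalent Lefschetz pencils]{Inequivalent Lefschetz pencils on symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Lefschetz pencils of equal genus on a fixed closed symplectic $4$-manifold $X$, without blowing up. We show that $X$ carries inequivalent pencils of the same genus unless $H^2(X;\Z)\cong\Z$, and arbitrarily many of them if $b_2(X)\ge 3$. This answers the first question in Problem 4.98 of the K3 list for all $X$ with noncyclic second cohomology. We also obtain infinitely many inequivalent pencils of one genus whenever the symplectic class is proportional to the canonical class and $X$ contains a rationally essential Lagrangian torus.
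\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Ever since Donaldson~\cite{Donaldson} proved that every closed symplectic $4$-manifold carries a Lefschetz pencil, and Gompf proved the converse (see~\cite{GS}), pencils have served as a combinatorial description of symplectic $4$-manifolds. Donaldson's construction starts from an integral symplectic class $h$ and produces, for each large $k$, a pencil whose fiber is dual to $kh$. The genus of these pencils grows with $k$, so that a single manifold has many descriptions. It is harder to find two different descriptions with the same genus. The following is Problem 4.98 of the K3 list~\cite{K3}, as quoted in~\cite[Question 1.1]{LS}; see also~\cite[Question 6.4]{BH}.

\begin{quote}
\emph{Does every closed symplectic $4$-manifold admit inequivalent Lefschetz pencils with the same fiber genus $g$, for sufficiently large $g$? How about infinitely many?}
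\end{quote}

\noindent We read this as asking for suitable large values of $g$, because a given manifold, such as $\CP^2$, may have no pencil at all in most genera.

Baykur~\cite{Baykur16,Baykur18} showed that the first question has a positive answer after the manifold is blown up sufficiently many times. Pairs of inequivalent pencils on particular manifolds were found by Baykur and Hayano~\cite{BH} and by Baykur, Hayano and Monden~\cite{BHM}. Recently Lee and Serv\'an~\cite{LS} constructed infinitely many inequivalent pencils of one genus on each ruled surface of negative Euler characteristic. As far as we know, these are the only infinite families in the literature, and no earlier result applies to a general symplectic $4$-manifold without changing it.

In this article we approach both questions by varying the homology class of the fiber while keeping the genus fixed. In Section~\ref{section:many} we combine Donaldson's theorem with elementary arithmetic of the intersection form, and we answer the first question except when $H^2(X;\Z)\cong\Z$.

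\begin{theorem}\label{mainthm-1}
Let $X$ be a closed symplectic $4$-manifold.
\begin{enumerate}
\item If $H^2(X;\Z)$ is not cyclic, then for infinitely many $g$ there are two inequivalent Lefschetz pencils of genus $g$ on $X$.
\item If $b_2(X)\ge3$ and $N$ is any positive integer, then for infinitely many $g$ there are $N$ mutually inequivalent Lefschetz pencils of genus $g$ on $X$, with the same numbers of base points and of singular fibers.
\end{enumerate}
\end{theorem}

The only manifold known to us which is excluded from (1) is $\CP^2$, and we do not settle that case.

This method cannot produce infinitely many pencils, since the degree required by Donaldson's theorem depends on the symplectic form. In Section~\ref{section:infinite} we get around this by constructing a single pencil which is invariant under a circle action near two parallel Lagrangian tori. Twisting it along the hypersurface between the tori changes the fiber class by an arbitrary multiple of the torus and leaves the genus unchanged. We get the following partial answer to the second question.

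\begin{theorem}\label{mainthm-2}
Let $(X,\omega)$ be a closed symplectic $4$-manifold containing a Lagrangian torus which is nonzero in $H_2(X;\Q)$. Suppose that either
\begin{itemize}
\item[(a)] $[\omega]$ is a real multiple of the canonical class, or
\item[(b)] $[\omega]$ is rational and has a finite orbit under $\mathrm{Diff}^+(X)$.
\end{itemize}
Then for infinitely many $g$ there are infinitely many mutually inequivalent Lefschetz pencils of genus $g$ on $X$, with the same numbers of base points and of singular fibers. Each of them is compatible with a symplectic form deformation equivalent to $\omega$.
\end{theorem}

As a corollary, such families exist on every product of two curves of genus at least two, and on infinitely many simply connected minimal surfaces of general type.

\section{Preliminaries}\label{section:prelim}

In this section we fix our conventions and state the results on Lefschetz pencils which we will use. Background can be found in~\cite{GS}. All $4$-manifolds are closed, connected and oriented.

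\begin{definition}
A \emph{Lefschetz pencil} on $X$ is a smooth map $f:X\setminus B\to\CP^1$, where $B$ is a nonempty finite set, such that
\begin{itemize}
\item[(1)] near each point of $B$ it has the form $(z_1,z_2)\mapsto[z_1:z_2]$,
\item[(2)] near each critical point it has the form $(z_1,z_2)\mapsto z_1^2+z_2^2$, and the critical values are distinct.
\end{itemize}
All charts are required to preserve orientations. A \emph{fiber} is a set $f^{-1}(t)\cup B$. The \emph{genus} of $f$ is that of a regular fiber, and the \emph{fiber class} $F_f\in H^2(X;\Z)$ is the Poincar\'e dual of a regular fiber. We call $f$ \emph{compatible} with a symplectic form $\omega$ if $\omega$ is positive on the oriented plane $\ker df$ at every regular point.
\end{definition}

Two pencils $f$ and $f'$ on $X$ are \emph{equivalent} if there are orientation preserving diffeomorphisms $H$ of $X$ and $\varphi$ of $\CP^1$ such that $H(B)=B'$ and $f'\circ H=\varphi\circ f$.

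\medskip

\noindent\emph{Notation}. We write $K_\omega\in H^2(X;\Z)$ for the canonical class of $\omega$, and $\Lambda\subset H^2(X;\Q)$ for the lattice $H^2(X;\Z)/\mathrm{Tors}$. The \emph{divisibility} $d(x)$ of a nonzero $x\in H^2(X;\Q)$ is the positive rational number such that $x/d(x)$ is a primitive vector of $\Lambda$. It is preserved by diffeomorphisms.

\medskip

If a pencil of genus $g$ with fiber class $F$ and $n$ singular fibers is compatible with $\omega$, then
\begin{equation}\label{eqn:numbers}
 |B|=F^2,\qquad 2g-2=F^2+K_\omega\cdot F,\qquad n=e(X)+|B|+4g-4 .
\end{equation}

\begin{lemma}\label{lemma:invariants}
Let $f$ and $f'$ be pencils compatible with $\omega$ and $\omega'$ respectively. If $(H,\varphi)$ is an equivalence from $f$ to $f'$, then $H^*F_{f'}=F_f$ and $H^*K_{\omega'}=K_\omega$ in $H^2(X;\Z)$.
\end{lemma}

\begin{proof}
The first equality is clear. Let $X'$ be the complement of the base points and the critical points of $f$. Over $X'$ the symplectic vector bundle $TX$ is the sum of $\ker df$ and its $\omega$-orthogonal complement, and the latter is isomorphic to $f^*T\CP^1$ as an oriented plane bundle. Hence
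\[
 -K_\omega|_{X'}=e(\ker df)+f^*e(T\CP^1).
\]
The right hand side is natural under equivalences, and restriction $H^2(X;\Z)\to H^2(X';\Z)$ is an isomorphism.
\end{proof}

Suppose now that $[\omega]/2\pi$ has a lift $h\in H^2(X;\Z)$. Let $L$ be a Hermitian line bundle with $c_1(L)=h$ and with a connection of curvature $-i\omega$. Choose an almost complex structure $J$ compatible with $\omega$, and measure all norms with the metric $g_k=k\,\omega(\cdot,J\cdot)$. A sequence of sections $s_k$ of $L^k$ is \emph{asymptotically holomorphic} if
\[
 |\nabla^r s_k|=O(1)\quad(0\le r\le3),\qquad
 |\nabla^{r}\bar\partial s_k|=O(k^{-1/2})\quad(0\le r\le2).
\]
We need Donaldson's theorem in the form of a perturbation statement.

\begin{theorem}[{Donaldson~\cite{Donaldson}; see~\cite[Proposition 2.11]{AMP}}]\label{theorem:Donaldson}
Let $s_k$ and $s'_k$ be asymptotically holomorphic sequences of sections of $L^k$, and let $\delta>0$. For all sufficiently large $k$ there are sections $\sigma,\sigma'$ of $L^k$ with $|\sigma-s_k|_{C^2}\le\delta$ and $|\sigma'-s'_k|_{C^2}\le\delta$, and a Lefschetz pencil $f$ compatible with $\omega$, such that
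\begin{enumerate}
\item $\sigma$ is transverse to zero, and its zero set is a regular fiber of $f$, lying over $\infty$,
\item $f=\sigma'/\sigma$, except within $g_k$-distance $1$ of the base points and of the zeros of $\partial(\sigma'/\sigma)$.
\end{enumerate}
In particular, for each lift $h$ and all large $k$, the class $kh$ is the fiber class of a pencil compatible with $\omega$.
\end{theorem}

Property (2) records that the last step of Donaldson's proof, which puts $\sigma'/\sigma$ in the local normal forms, takes place in small balls around the points in question.

We will also use the following theorem once.

\begin{theorem}[\cite{Taubes,Liu,OO}]\label{theorem:Liu}
If $K_\omega\cdot[\omega]<0$, then $X$ is $\CP^2$, an $S^2$-bundle over a surface, or a blow-up of one of these.
\end{theorem}

\section{Arbitrarily many Lefschetz pencils}\label{section:many}

In this section we prove Theorem~\ref{mainthm-1}. The divisibility of the fiber class was used by Hamada and Hayano~\cite{HH} in their study of holomorphic pencils on the $4$-torus. We show that it can be varied on almost any symplectic $4$-manifold without changing the numbers in~\eqref{eqn:numbers}.

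Fix $(X,\omega)$ and write $K=K_\omega$. By adding small harmonic forms to $\omega$, we obtain a bounded open neighborhood $\mathcal U\subset H^2(X;\R)$ of $[\omega]$ in which every class is represented by a symplectic form with canonical class $K$. Theorem~\ref{theorem:Donaldson} applies, after rescaling the form, to every integral class in the open cone $\R_{>0}\,\mathcal U$.

\begin{lemma}\label{lemma:quadric}
Suppose that $b_2(X)\ge3$, or that $b_2(X)=2$ and $K$ is torsion. Then every $A\in H^2(X;\Q)\setminus\Q K$ is an accumulation point of the set
\[
 S_A=\{x\in H^2(X;\Q)\mid x^2=A^2,\ K\cdot x=K\cdot A\}.
\]
\end{lemma}

\begin{proof}
By hypothesis there is a rational class $u\ne0$ orthogonal to both $K$ and $A$. If $u^2=0$, then $A+tu\in S_A$ for all $t\in\Q$.

Suppose that $u^2\neq0$. Since the intersection form is nondegenerate and $A\notin\Q K$, there is a rational class $v$ with $K\cdot v=0$ and $A\cdot v\ne0$. For small $t\in\Q$ the class $w=u+tv$ has nonzero square, and the reflection in $w$ is a rational isometry fixing $K$. It sends $A$ to
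\[
 A-\frac{2t\,(A\cdot v)}{w^2}\,w\in S_A .
\]
This class differs from $A$ for $t\neq0$, and it tends to $A$ as $t\to0$.
\end{proof}

\begin{lemma}\label{lemma:many}
Under the hypothesis of Lemma~\ref{lemma:quadric}, for each $N$ there are infinitely many $g$ such that $X$ has $N$ mutually inequivalent pencils of genus $g$, with the same numbers of base points and of singular fibers.
\end{lemma}

\begin{proof}
Choose a rational class $A\in\mathcal U\setminus\Q K$. By Lemma~\ref{lemma:quadric}, the bounded set $S_A\cap\mathcal U$ is infinite. The classes of a given divisibility $c$ lie in the lattice $c\Lambda$, which meets a bounded set in finitely many points. Hence we can choose $x_1,\dots,x_N\in S_A\cap\mathcal U$ with distinct divisibilities.

Take an integer $r>0$ with $rx_i\in\Lambda$ for all $i$, and lift $rx_i$ to $h_i\in H^2(X;\Z)$. For all large $k$, Theorem~\ref{theorem:Donaldson} gives pencils $f_1,\dots,f_N$ with fiber classes $kh_1,\dots,kh_N$. We have
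\[
 (kh_i)^2=k^2r^2A^2,\qquad K\cdot kh_i=kr\,K\cdot A,\qquad d(kh_i)=kr\,d(x_i).
\]
By the first two equalities, the numbers in~\eqref{eqn:numbers} do not depend on $i$, and the genus tends to infinity with $k$. By the third equality and Lemma~\ref{lemma:invariants}, no two of the pencils are equivalent.
\end{proof}

When $b_2(X)=2$ and $K$ is not torsion, the set $S_A$ is finite. In that case we let the number of base points vary.

\begin{lemma}\label{lemma:Pell}
Let $a,b,a',b'$ be positive integers such that $aa'$ is not a square. Then the equation
\begin{equation}\label{eqn:Pell}
 ak^2+bk=a'l^2+b'l
\end{equation}
has integer solutions with both $k$ and $l$ arbitrarily large.
\end{lemma}

\begin{proof}
With $x=2ak+b$ and $y=2a'l+b'$, Equation~\eqref{eqn:Pell} becomes
\[
 a'x^2-ay^2=a'b^2-ab'^2 .
\]
Pell's equation $u^2-aa'v^2=1$ has arbitrarily large positive solutions with $u\equiv1$ and $v\equiv0\pmod{2aa'}$, because a unit of $\Z[\sqrt{aa'}]$ has finite order modulo $2aa'$. For such a solution put
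\[
 x=bu+ab'v,\qquad y=b'u+a'bv .
\]
Then $a'x^2-ay^2=(a'b^2-ab'^2)(u^2-aa'v^2)$ has the required value. Moreover $x\equiv b\pmod{2a}$ and $y\equiv b'\pmod{2a'}$, and both $x$ and $y$ tend to infinity with $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm-1}]
Lemma~\ref{lemma:many} proves (2). It also proves (1) when $b_2(X)\ge3$, and when $b_2(X)=2$ and $K$ is torsion. If $b_2(X)=2$ and $K$ is not torsion, we may perturb $\omega$ so that $K\cdot[\omega]\ne0$. So three cases remain.

\medskip

\noindent\textbf{Case 1: $b_2(X)=2$ and $K\cdot[\omega]>0$.}
Choose an integral class $A\in\R_{>0}\,\mathcal U$ with $K\cdot A>0$, and a nontorsion integral class $C$ orthogonal to $A$. Then $C^2\ne0$ by nondegeneracy. For large $m$, the class $A'=mA+C$ lies in $\R_{>0}\,\mathcal U$ and satisfies $K\cdot A'>0$, and the integer
\[
 A^2A'^2=(mA^2)^2+A^2C^2
\]
is not a square. Apply Lemma~\ref{lemma:Pell} to $a=A^2$, $b=K\cdot A$, $a'=A'^2$ and $b'=K\cdot A'$. For every sufficiently large solution $(k,l)$ there are pencils with fiber classes $kA$ and $lA'$, and they have the same genus by~\eqref{eqn:numbers}. They have $ak^2$ and $a'l^2$ base points, and these numbers differ because $aa'$ is not a square.

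\medskip

\noindent\textbf{Case 2: $b_2(X)=2$ and $K\cdot[\omega]<0$.}
By Theorem~\ref{theorem:Liu}, $X$ is an $S^2$-bundle over a surface of some genus $\gamma$. Realize it as a complex ruled surface with ruling class $R$ and a section $S$ of square $\epsilon\in\{0,1\}$. For large $m$ and $m'$ the classes $2S+mR$ and $3S+m'R$ are very ample, so they are fiber classes of holomorphic Lefschetz pencils. The genera of these pencils are
\[
 m+\epsilon+2\gamma-1\qquad\text{and}\qquad 2m'+3\epsilon+3\gamma-2 .
\]
Given a large $m'$, choose $m$ so that both equal the same number $g$. Then the pencils have $4g-8\gamma+4$ and $3g-9\gamma+6$ base points, so they are inequivalent.

\medskip

\noindent\textbf{Case 3: $b_2(X)=1$ and $H^2(X;\Z)$ contains a torsion class $t\ne0$.}
Since $K^2=2e(X)+3$ is odd, $K$ is not torsion. After rescaling $\omega$, one of the classes $\pm K$ is a lift $h$ of $[\omega]/2\pi$, and $h+t$ is another lift. Let $k$ be large and congruent to $1$ modulo the order of $t$. Then there are pencils compatible with $\omega$ whose fiber classes are $kh$ and $kh+t$, and they have the same genus. By Lemma~\ref{lemma:invariants}, an equivalence between them would satisfy both $H^*h=h$ and $H^*(kh+t)=kh$. This gives $H^*t=0$, a contradiction.

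\medskip

In each case the genus can be made arbitrarily large.
\end{proof}

\section{Infinitely many Lefschetz pencils}\label{section:infinite}

In this section we prove Theorem~\ref{mainthm-2}. Asymptotically holomorphic sections concentrated along a Lagrangian submanifold were introduced by Auroux, Gayet and Mohsen~\cite{AGM}. Auroux, Mu\~noz and Presas~\cite{AMP} used them to prescribe the restriction of a pencil to a Lagrangian submanifold, and they remarked that circle valued functions can be treated as well. For tori the sections can be written down explicitly, and we do so below. The twist in Lemma~\ref{lemma:twist} can be viewed as a pair of opposite Luttinger surgeries on parallel tori. For the relation between such surgeries and partial conjugations of the monodromy, see~\cite{ADK,Auroux}.

Throughout, $[\omega]/2\pi$ has an integral lift $h$, and $T\subset X$ is an oriented Lagrangian torus with Poincar\'e dual $\tau$. By Weinstein's theorem, $T$ has a neighborhood
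\[
 W=(\R/2\pi\Z)^2\times D,\qquad \omega=dp_1\wedge dq_1+dp_2\wedge dq_2,
\]
where $q=(q_1,q_2)$ are coordinates on the torus and $D=\{p\in\R^2\mid |p|\le3r\}$ for some $r>0$. For a subset $E\subset D$ we write $W_E=\{(q,p)\mid p\in E\}$.

\begin{lemma}\label{lemma:model}
For all sufficiently large $k$ there are a pencil $f$ compatible with $\omega$ with fiber class $kh$, an integer $\ell>0$, and disjoint closed disks $D_0,D_1\subset\mathrm{int}\,D$ with centers $p^0,p^1$, such that
\begin{enumerate}
\item $f=\exp\big(\ell(p_1-p_1^\nu+iq_1)\big)$ on $W_{D_\nu}$ for $\nu=0,1$,
\item the fiber $\Sigma$ over $\infty$ is regular and disjoint from $W_{D_0}\cup W_{D_1}$, and it has intersection number $\pm1$ with the annulus
\[
 Z=\{(q,p)\mid q_1=0,\ p\in I\},
\]
where $I$ is the segment from $p^0$ to $p^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: The model sections.}
Choose $J$ so that $z_j=p_j+iq_j$ are holomorphic coordinates on $W$. Since $\omega|_W$ is exact and $H^2(W;\Z)\cong\Z$, the bundle $L|_W$ is trivial. In a suitable unitary trivialization its connection is $d-i(p-a)\cdot dq$ for a constant $a\in\R^2$.

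For $m\in\Z^2$ put $p(m)=a+m/k$, and consider the section
\[
 t_m=\exp\Big(i\,m\cdot q-\frac k2\,|p-p(m)|^2\Big)
\]
of $L^k|_W$. A direct computation gives
\begin{equation}\label{eqn:Gaussian}
 \nabla t_m=-k\,\big((p-p(m))\cdot dz\big)\,t_m ,
\end{equation}
so that $t_m$ is holomorphic. Choose $m^0,m^1\in\Z^2$, depending on $k$, such that $p^0=p(m^0)$ and $p^1=p(m^1)$ lie within $2/k$ of $(-r,0)$ and $(r,0)$ respectively, and such that their second coordinates satisfy
\begin{equation}\label{eqn:jump}
 m^1_2-m^0_2=1 .
\end{equation}
Let $\chi_0(p)$ and $\chi_1(p)$ be cutoff functions, independent of $k$, which are supported within $r/2$ of $(-r,0)$ and $(r,0)$ and equal to $1$ within $r/4$ of these points. Put
\[
 \ell=\lceil\sqrt k\,\rceil,\qquad \zeta_\nu=\ell(p_1-p_1^\nu+iq_1),\qquad \rho_\nu=\sqrt k\,|p-p^\nu| .
\]
Note that $e^{\zeta_\nu}$ is a well defined holomorphic function on $W$. We define global sections of $L^k$ by
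\[
 s_k=\chi_0t_{m^0}+\chi_1t_{m^1},\qquad
 s'_k=\chi_0e^{\zeta_0}t_{m^0}+\chi_1e^{\zeta_1}t_{m^1}.
\]

The forms $\sqrt k\,dz_j$ and $d\zeta_\nu=\ell\,dz_1$ are parallel, with $g_k$-norms bounded independently of $k$. By~\eqref{eqn:Gaussian}, each covariant derivative of the $\nu$-th summand of $s_k$ or $s_k'$ is therefore bounded by a fixed polynomial in $\rho_\nu$ times $\exp(2\rho_\nu-\rho_\nu^2/2)$. This summand is holomorphic except where $d\chi_\nu\ne0$, and there $\rho_\nu\ge r\sqrt k/8$ for large $k$. Hence $s_k$ and $s'_k$ are asymptotically holomorphic.

\medskip

\noindent\textbf{Step 2: Perturbation.}
Apply Theorem~\ref{theorem:Donaldson} with a small $\delta$ to obtain sections $\sigma,\sigma'$ and a pencil $\tilde f$. In what follows, the constants in $O(\delta)$ do not depend on $k$. On $U_\nu=\{\rho_\nu\le3\}$ both $|s_k|$ and $|s'_k|$ have a positive lower bound independent of $k$. So the functions $\sigma/s_k-1$ and $\sigma'/s'_k-1$ are $O(\delta)$ in $C^1(U_\nu)$. For small $\delta$ it follows that $\sigma$ has no zero in $U_\nu$, and that
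\[
 \sigma'/\sigma=\exp(\zeta_\nu+\varepsilon_\nu)\ \text{ on }U_\nu,\qquad |\varepsilon_\nu|_{C^1}=O(\delta),
\]
for a complex valued function $\varepsilon_\nu$. Since $|\partial\zeta_\nu|\ge1$, the form $\partial(\sigma'/\sigma)$ has no zero in $U_\nu$ either. The function $\rho_\nu$ is $1$-Lipschitz for $g_k$, so Theorem~\ref{theorem:Donaldson}(2) gives
\[
 \tilde f=\exp(\zeta_\nu+\varepsilon_\nu)\quad\text{on }\{\rho_\nu<2\}.
\]

Let $\Sigma$ be the zero set of $\sigma$. In our trivialization, $\Sigma\cdot Z$ is, up to sign, the total winding number of $\sigma$ along $\partial Z$. On the boundary circle over $p^\nu$, the section $\sigma$ is $\delta$-close to $e^{im_2^\nu q_2}$. Hence $\Sigma\cdot Z=\pm1$ by~\eqref{eqn:jump}.

\medskip

\noindent\textbf{Step 3: Straightening.}
Fix a cutoff function $\beta$ with $\beta(\rho)=1$ for $\rho\le1$ and $\beta(\rho)=0$ for $\rho\ge3/2$. Define $\Psi:X\to X$ by
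\[
 \Psi(z_1,z_2)=\big(z_1+\ell^{-1}\beta(\rho_\nu)\,\varepsilon_\nu,\ z_2\big)\quad\text{on }U_\nu,
\]
and by the identity elsewhere. Since $\ell\ge\sqrt k$, the displacement of $\Psi$ and its derivative are $O(\delta)$ in the metric $g_k$. So for small $\delta$ the map $\Psi$ is a diffeomorphism isotopic to the identity, and it is supported away from $\Sigma$.

Put $f=\tilde f\circ\Psi^{-1}$. On $\{\rho_\nu<2\}$ we have
\[
 f=\exp(\zeta_\nu+\varepsilon'_\nu),\qquad
 \varepsilon'_\nu=\big((1-\beta(\rho_\nu))\,\varepsilon_\nu\big)\circ\Psi^{-1}.
\]
The function $\varepsilon'_\nu$ is $O(\delta)$ in $C^1$. Thus $\ker df$ is close to the complex line $\ker dz_1$ in this region, and $f$ is still compatible with $\omega$. Moreover $\varepsilon'_\nu$ vanishes on $\{\rho_\nu\le1/2\}$. So the lemma holds with $D_\nu$ the disk of radius $1/(2\sqrt k)$ around $p^\nu$.
\end{proof}

\begin{lemma}\label{lemma:twist}
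For all sufficiently large $k$ there are Lefschetz pencils $f_j$ $(j\in\Z)$ on $X$ with fiber classes
\[
 F_{f_j}=kh+j\tau .
\]
Their genus and their numbers of base points and singular fibers do not depend on $j$. Each $f_j$ is compatible with a symplectic form $\omega_j$ which is joined to $\omega$ by a path of symplectic forms.
\end{lemma}

\begin{proof}
Let $f$ be as in Lemma~\ref{lemma:model}. Choose a function $\chi:D\to[0,1]$ which equals $1$ near $I$ and $0$ near $\partial D$. Regarding $p$ as a complex number, define
\[
 \theta:D\setminus\{p^0,p^1\}\to\R/2\pi\Z,\qquad
 \theta(p)=\chi(p)\,\mathrm{Arg}\,\frac{p-p^1}{p-p^0},
\]
where $\mathrm{Arg}$ takes values in $(-\pi,\pi]$. This map is smooth and vanishes near $\partial D$. It has $\pi$ as a regular value, whose preimage is the interior of $I$. Let $X^\circ=X\setminus W_{\{p^0,p^1\}}$. The formula
\[
 \Phi(q_1,q_2,p)=(q_1,\,q_2+\theta(p),\,p),
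\]
extended by the identity outside $W$, defines an orientation preserving diffeomorphism of $X^\circ$.

The map $\Phi$ does not extend over the two deleted tori. However, it preserves $q_1$ and $p$, so by Lemma~\ref{lemma:model}(1) we have $f\circ\Phi^j=f$ on $W_{D_\nu}\cap X^\circ$. Hence $f\circ\Phi^j$ extends over the tori as a submersion. We call the extension $f_j$. It is a Lefschetz pencil on $X$, whose base points and critical points are the images of those of $f$ under $\Phi^{-j}$. Its fiber over $\infty$ is $\Sigma_j=\Phi^{-j}(\Sigma)$, which is diffeomorphic to $\Sigma$. This proves the assertion about the genus and the numbers of base points and singular fibers.

Next we compute the fiber class. Shrinking $D$ slightly, we may assume that $\Sigma$ is transverse to $\partial W$. Put $P=\Sigma\cap W$. The difference $[\Sigma_j]-[\Sigma]$ is represented by the cycle $\Phi^{-j}(P)-P$ in $W$. The group $H_2(W;\Z)$ is generated by $T$, on which $dq_1\wedge dq_2$ has integral $\pm4\pi^2$, and
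\[
 \int_{\Phi^{-j}(P)}dq_1\wedge dq_2-\int_Pdq_1\wedge dq_2=-j\int_Pdq_1\wedge d\theta .
\]
The map $(q_1,\theta):P\to(\R/2\pi\Z)^2$ sends $\partial P$ into the circle $\{\theta=0\}$, whose complement is connected. So it has a degree, and the last integral is $4\pi^2$ times this degree. The point $(0,\pi)$ is a regular value of $(q_1,\theta)$ on $W\cap X^\circ$, with preimage the interior of $Z$. Hence the degree is $\pm\,\Sigma\cdot Z=\pm1$. Thus $[\Sigma_j]=[\Sigma]\pm j[T]$, with a sign independent of $j$. Replacing $\theta$ by $-\theta$ if necessary, we get $F_{f_j}=kh+j\tau$.

Finally, choose a function $\lambda$ on $D$ which vanishes near $p^0$ and $p^1$ and equals $1$ outside $D_0\cup D_1$. The form $\eta=\lambda\,dp_2\wedge d\theta$ is pulled back from a compactly supported $2$-form on $\mathrm{int}\,D$. So it extends by zero to a closed form on $X$, with $\eta\wedge\eta=\eta\wedge\omega=0$. Therefore $\omega_t=\omega+t\eta$ is symplectic for every $t\in\R$. Outside $W_{D_0}\cup W_{D_1}$ we have $\omega_j=(\Phi^j)^*\omega$, which is positive on $\ker df_j$. On $W_{D_\nu}$ the plane $\ker df_j$ is spanned by $\partial/\partial p_2$ and $\partial/\partial q_2$, and on this plane $\omega$ is positive and $\eta$ vanishes. Hence $f_j$ is compatible with $\omega_j$.
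\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm-2}]
Let $T$ be the given torus, so that $\tau$ is not torsion, and write $K=K_\omega$. Under either hypothesis we may rescale $\omega$ so that $[\omega]/2\pi$ has an integral lift $h$. Fix a large $k$ and consider the pencils $f_j$ of Lemma~\ref{lemma:twist}. Their common genus tends to infinity with $k$, and $K_{\omega_j}=K$ for all $j$. It remains to distinguish them.

\medskip

\noindent\textbf{Case (a).} We can take $h=\pm K$. If $(H,\varphi)$ is an equivalence from $f_j$ to $f_{j'}$, then Lemma~\ref{lemma:invariants} gives $H^*h=h$ and $H^*(kh+j'\tau)=kh+j\tau$. Hence $j'H^*\tau=j\tau$, and comparing divisibilities we get $|j|=|j'|$. So the pencils $f_j$ with $j\ge0$ are mutually inequivalent.

\medskip

\noindent\textbf{Case (b).} The stabilizer $\Gamma$ of $[\omega]$ in $\mathrm{Diff}^+(X)$ has some finite index $n$. By the same comparison of divisibilities, each $\Gamma$-orbit in $\Lambda$ contains at most two of the classes $kh+j\tau$. Each $\mathrm{Diff}^+(X)$-orbit is a union of at most $n$ orbits of $\Gamma$. So each equivalence class contains at most $2n$ of the pencils $f_j$.
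\end{proof}

\begin{remark}
The existence of $T$ forces $b_2^+(X)>1$, because $\tau$ is a nonzero isotropic vector orthogonal to $[\omega]$. The Seiberg--Witten basic classes of $X$ then form a finite set invariant under $\mathrm{Diff}^+(X)$. Hence (b) holds whenever $[\omega]$ is a rational linear combination of basic classes.
\end{remark}

\begin{corollary}\label{corollary:examples}
Let $X$ be one of the following minimal surfaces of general type:
\begin{enumerate}
\item a product of two curves of genus at least two,
\item a double cover of $\CP^1\times\CP^1$ branched along a smooth curve of bidegree $(2a,2b)$ with $a,b\ge3$.
\end{enumerate}
Then for infinitely many $g$ there are infinitely many mutually inequivalent Lefschetz pencils of genus $g$ on $X$, none of which is holomorphic for any complex structure on $X$.
\end{corollary}

The surfaces in (2) are simply connected, and for $a=3$ they are Horikawa surfaces.

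\begin{proof}
We first check the hypotheses of Theorem~\ref{mainthm-2}(a). In (1), the sum of the two hyperbolic area forms represents $2\pi K$, and a product of two nonseparating simple closed curves is a rationally essential Lagrangian torus.

In (2), the diffeomorphism type does not depend on the smooth branch curve. So we may take this curve to be a small perturbation of $\{P(x)Q(y)=0\}$, where $P$ and $Q$ are polynomials of degrees $2a$ and $2b$ with simple roots. Let $\pi$ be the covering map, and let $C_P$ and $C_Q$ be the hyperelliptic curves defined by $P$ and $Q$. Choose circles $\alpha,\alpha'$ in the $x$-plane, each enclosing two roots of $P$, with lifts $\tilde\alpha,\tilde\alpha'\subset C_P$ of intersection number $\pm1$. Choose $\beta,\beta'$ in the $y$-plane in the same way.

Over a neighborhood of $(\alpha\cup\alpha')\times(\beta\cup\beta')$, the covering $\pi$ is unbranched and isomorphic to the one given by the quotient of $C_P\times C_Q$ by the diagonal involution. Let $T,T'\subset X$ be the images of $\tilde\alpha\times\tilde\beta$ and $\tilde\alpha'\times\tilde\beta'$. They are embedded tori. The hyperelliptic involutions act by $-1$ on first homology, so the preimage of $T$ in $C_P\times C_Q$ is homologous to $2[\tilde\alpha\times\tilde\beta]$. Hence $T\cdot T'=\pm2$, and $T$ is nonzero in $H_2(X;\Q)$.

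Let $\omega_0$ be a product K\"ahler form on $\CP^1\times\CP^1$ of bidegree $(a-2,b-2)$. Then $\pi^*\omega_0$ represents $K$ and vanishes on $T$. Let $w$ be a holomorphic section of a Hermitian line bundle which cuts out the ramification curve $R$. Let $\psi$ be a smooth function which equals $|w|^2$ near $R$ and vanishes near $T$. The form $\pi^*\omega_0$ is semipositive everywhere and positive away from $R$, while $\pi^*\omega_0+i\partial\bar\partial\psi$ is positive near $R$. Hence $\pi^*\omega_0+t\,i\partial\bar\partial\psi$ is a K\"ahler form for small $t>0$. It represents $K$, and $T$ is Lagrangian for it.

Now consider the pencils $f_j$ with $j\ge1$ from Case (a), with $h=K$. Suppose that one of them is holomorphic for some complex structure. The resulting surface contains a curve of positive square, so it is projective, and $f_j$ is compatible with a K\"ahler form. By Lemma~\ref{lemma:invariants} its canonical class is $K$. Thus $j\tau=F_{f_j}-kK$ is an algebraic class. It has square zero and is orthogonal to $K$, and $K^2>0$. By the Hodge index theorem it is torsion, which is a contradiction.
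\end{proof}

\begin{remark}
All of our pencils are distinguished by their fiber classes, whereas those of Lee and Serv\'an~\cite{LS} have a common fiber class. On $\CP^2$ the genus of a pencil, if positive, determines its fiber class up to sign. So a different invariant would be needed there, and we do not know whether $\CP^2$ has two inequivalent pencils of the same positive genus.
\end{remark}

\begin{remark}
The second question in Problem 4.98 also remains open in general. For example, Lemma~\ref{lemma:twist} applies to the K3 surface, but there the classes $kh+j\tau$ fall into finitely many orbits of the diffeomorphism group. We do not know whether infinitely many of the resulting pencils are inequivalent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Auroux} D. Auroux, \emph{The canonical pencils on Horikawa surfaces}, Geom. Topol. \textbf{10} (2006), 2173--2217.

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003), 185--203.

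\bibitem{AGM} D. Auroux, D. Gayet and J.-P. Mohsen, \emph{Symplectic hypersurfaces in the complement of an isotropic submanifold}, Math. Ann. \textbf{321} (2001), 739--754.

\bibitem{AMP} D. Auroux, V. Mu\~noz and F. Presas, \emph{Lagrangian submanifolds and Lefschetz pencils}, J. Symplectic Geom. \textbf{3} (2005), 171--219; arXiv:math/0407126.

\bibitem{Baykur16} R. \.I. Baykur, \emph{Inequivalent Lefschetz fibrations and surgery equivalence of symplectic $4$-manifolds}, J. Symplectic Geom. \textbf{14} (2016), 671--686.

\bibitem{Baykur18} R. \.I. Baykur, \emph{Inequivalent Lefschetz fibrations on rational and ruled surfaces}, arXiv:1806.00375.

\bibitem{BH} R. \.I. Baykur and K. Hayano, \emph{Multisections of Lefschetz fibrations and topology of symplectic $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 2335--2395.

\bibitem{BHM} R. \.I. Baykur, K. Hayano and N. Monden, \emph{Unchaining surgery and topology of symplectic $4$-manifolds}, arXiv:1903.02906.

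\bibitem{K3} R. \.I. Baykur, R. C. Kirby and D. Ruberman (eds.), \emph{K3: A new problem list in low-dimensional topology}, Amer. Math. Soc., 2026.

\bibitem{Donaldson} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol. 20, Amer. Math. Soc., 1999.

\bibitem{HH} N. Hamada and K. Hayano, \emph{Topology of holomorphic Lefschetz pencils on the four-torus}, Algebr. Geom. Topol. \textbf{18} (2018), 1515--1572.

\bibitem{LS} S. E. B. Lee and C. A. Serv\'an, \emph{Infinitely many Lefschetz pencils on ruled surfaces}, arXiv:2602.10051.

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996), 569--585.

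\bibitem{OO} H. Ohta and K. Ono, \emph{Notes on symplectic $4$-manifolds with $b_2^+=1$, II}, Internat. J. Math. \textbf{7} (1996), 755--770.

\bibitem{Taubes} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\end{thebibliography}

\end{document}
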